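\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\D{{\mathcal D}}
\def\B{{\mathcal B}}
\def\G{{\mathcal G}}
\def\W{{\mathcal W}}
\def\La{\Lambda}
\def\om{\omega}
\def\eps{\varepsilon}
\def\bt{{\mathbf t}}
\def\bs{{\mathbf s}}
\DeclareMathOperator{\osc}{osc}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}
\newtheorem{Notation}[Theorem]{\bf Notation}
\numberwithin{equation}{section}

\title[Hyperbolic minimizers under random switching]
{Hyperbolic minimizers for randomly switched Hamilton--Jacobi equations}
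\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize, path by path, the random action attached to a weakly coupled
Hamilton--Jacobi system, namely the action of finitely many Tonelli
Lagrangians alternating according to a Markov chain. Under a condition of
H\"ormander type on the Poisson brackets of the Hamiltonians, we prove that
almost surely there is exactly one global minimizer, that it is hyperbolic,
and that the solutions of the corresponding Hamilton--Jacobi equation forget
their initial data exponentially fast. These properties hold for an open and
dense set of potentials in $C^r$, for any $2\le r\le\infty$, in any
dimension, and already with two Hamiltonians. This is the counterpart of
Ma\~n\'e's conjecture under random switching.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the Hamilton--Jacobi equation with random switching
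\begin{equation}\label{HJ}\tag{HJ$\om$}
\partial_t u+H_{\om(t)}(x,Du)=0
\end{equation}
on the flat torus $\T^N$. Here $H_1,\dots,H_M$ are Tonelli Hamiltonians (see
Section \ref{setting}), and $\om$ is a path of a Markov chain on
$\{1,\dots,M\}$ with rate matrix $-\La$. If $L_i$ is the Lagrangian dual to
$H_i$, the solutions are obtained by minimizing the random action
\begin{equation}\label{action}
\int L_{\om(t)}(\xi(t),\dot\xi(t))\,dt .
\end{equation}

For $M=1$ there is no randomness, and we are in the realm of weak KAM theory
\cite{Fa}. The long time behavior is then ruled by the Aubry set. According
to a conjecture of Ma\~n\'e \cite{Ma}, in the form studied in \cite{FR},
adding a generic smooth potential should reduce this set to one hyperbolic
equilibrium or periodic orbit. Hyperbolicity is in turn what one needs for
exponential convergence of solutions, see \cite{ISM}. The conjecture is tied
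to closing lemmas, and this is why results such as \cite{CFR}, on surfaces,
concern the $C^2$ topology.

For $M\ge 2$, the action \eqref{action} was placed by Mitake, Siconolfi, Tran
and Yamada \cite{MSTY} at the basis of a Lagrangian theory for the weakly
coupled system
\begin{equation}\label{HJa}\tag{HJ$\alpha$}
H_i(x,Du_i)+\La^i\cdot\mathbf u=\alpha,\qquad i=1,\dots,M .
\end{equation}
Their purpose was to supply the dynamical side of the PDE theory of
\cite{DZ}. The program was continued in \cite{ISZ,DSZ}; see also \cite{MT,Ng}
for the large time behavior. In these works the action is averaged, and the
curves are nonanticipating. We minimize it instead for each path $\om$. The
minimizers are then orbits of the switched Hamiltonian flow, and one can ask
about them the questions raised by Ma\~n\'e. Is there only one global
minimizer? Is it hyperbolic? Does it attract the other minimizers at an
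exponential rate?

These questions have been answered for mechanical Lagrangians under a rich
random forcing, in connection with the Burgers equation. The one--dimensional
theory is due to E, Khanin, Mazel and Sinai \cite{EKMS}, see also \cite{BK}.
In higher dimension, Iturriaga and Khanin \cite{IK} proved uniqueness of the
global minimizer. For kicked forcing, Khanin and Zhang \cite{KZ} proved
hyperbolicity, and Iturriaga, Khanin and Zhang \cite{IKZ} exponential
convergence. In the last three papers, which are the closest to ours, the
random potential is a combination, with continuously distributed
coefficients, of functions which embed the manifold in a Euclidean space.
Thus there are more than $N$ sources of noise, and they act in every
direction at every point. Convergence to a stationary solution under other
assumptions on the forcing is studied in \cite{DS}.

The noise in \eqref{HJ} is far more degenerate. It takes finitely many
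values, possibly two, however large $N$ is. We show that the three questions
have nevertheless a positive answer, provided that the differences $H_i-H_j$
and their iterated Poisson brackets with the $H_k$ separate points and
tangent vectors of the phase space, see Theorem \ref{main}. We are not aware
of an earlier hyperbolicity theorem for minimizers under a hypoelliptic
assumption of this kind. We deduce that the same conclusions hold for an open
and dense set of potentials, in any dimension and in any $C^r$ topology with
$2\le r\le\infty$, see Theorem \ref{mane}. In particular, they can be
obtained from a single Hamiltonian by switching between two potentials
arbitrarily small in $C^\infty$. We make no claim on the deterministic
conjecture, nor on the Aubry set of \eqref{HJa}. The relation with the
system is clarified in Proposition \ref{gap}.

The only continuous parameters at our disposal are the switching times. The
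derivatives of the minimal action with respect to them are the jumps of the
energy along the minimizer. Our assumption implies that finitely many jumps
determine the orbit, in the spirit of the embedding theorems of Takens
\cite{Ta} and Aeyels \cite{Ae}. (For bracket conditions on switched flows,
compare \cite{BH}.) We use this fact in three ways. An optimization over the
switching times produces paths along which all minimizers are squeezed
together. Differentiability of the minimal value gives uniqueness of the
global minimizer. A Sard type argument shows that the barrier function has a
nondegenerate minimum. Exponential decay then follows by a hole--filling
iteration. The idea of deriving uniqueness and nondegeneracy from almost
everywhere differentiability comes from \cite{Ma,IK,KZ}, and that of using
the barrier as a Lyapunov function from \cite{KZ,IKZ}.

Section \ref{setting} contains the assumptions and the main statements. In
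Section \ref{times} we study the dependence on the switching times. Section
\ref{unique} is devoted to uniqueness, and Section \ref{estimate} to
exponential convergence and hyperbolicity. Generic potentials are treated in
Section \ref{generic}, and the critical value in Section \ref{critical}. An
appendix collects standard material on minimal actions and semiconcave
functions.

\section{Setting of the problem}\label{setting}

Let $N\ge1$ and $M\ge2$. We write $z=(x,p)$ for the points of the phase space
$\T^N\times\R^N$, and $d$ for the flat distance. For every $i$ we assume:
\begin{itemize}
\item[{\bf(H1)}] $H_i$ is of class $C^2$;
\item[{\bf(H2)}] $D^2_{pp}H_i$ is positive definite;
\item[{\bf(H3)}] $H_i$ is superlinear in $p$;
\item[{\bf(H4)}] $|D_xL_i|\le C(1+|L_i|)$ for some constant $C$.
\end{itemize}
Condition {\bf(H4)} is satisfied by Hamiltonians of the form $h(p)+V(x)$, and
by Lagrangians which are polynomials of degree two in the velocity. All four
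conditions are preserved if we add a $C^2$ potential, or replace $H_i(x,p)$
by $H_i(x,P+p)$ with $P\in\R^N$. On the {\em coupling matrix} we assume:
\begin{itemize}
\item[{\bf(H5)}] $\La$ is irreducible, its off--diagonal entries are
nonpositive, and its rows have zero sum.
\end{itemize}

\subsection{The random frame}
We use the two--sided stationary version of the frame of \cite{MSTY}. Let
$\D$ be the space of cadlag paths $\om:\R\to\{1,\dots,M\}$, and $\pi$ the
positive probability vector with $\pi\La=0$. The measure $\Pr$ is defined by
\[
\Pr\big(\om(t_1)=j_1,\dots,\om(t_k)=j_k\big)
=\pi_{j_1}\prod_{l=2}^k\big(e^{-(t_l-t_{l-1})\La}\big)_{j_{l-1}j_l}
\qquad\hbox{for $t_1<\dots<t_k$.}
\]
It is invariant under the shifts $\phi_h\om=\om(\cdot+h)$, and every $\phi_h$
with $h\neq0$ is ergodic. We complete the Borel $\sigma$--algebra, so that
projections of Borel sets are measurable. This covers all the events
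considered below.

\subsection{Minimizers}
For $s<t$ we set
\[
A_{s,t}(x,y)=\inf\Big\{\int_s^tL_{\om(r)}(\xi,\dot\xi)\,dr\ \Big|\
\xi(s)=x,\ \xi(t)=y\Big\},
\]
where $\xi$ is absolutely continuous. The dependence on $\om$ is understood.
A curve attaining the infimum is a {\em minimizer} on $[s,t]$. A {\em global
minimizer} is a curve defined on $\R$ which is a minimizer on every compact
interval. The solution of \eqref{HJ} equal to $f\in C(\T^N)$ at time $s$ is
\[
S_{s,t}f(y)=\min_x\big(f(x)+A_{s,t}(x,y)\big).
\]
Here a solution is a continuous function solving the equation in the
viscosity sense on each interval where $\om$ is constant.

We denote by $X_F$ the Hamiltonian vector field of a function $F$, and by
$\Phi_{s,t}$ the flow of $X_{H_{\om(t)}}$ from time $s$ to time $t$. It is a
symplectic $C^1$ diffeomorphism. The following facts are proved in Appendix
\ref{app}.

\begin{Proposition}\label{basic}
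Minimizers exist. Every minimizer $\xi$ has a continuous lift $z=(\xi,p)$,
with $p=D_vL_{\om}(\xi,\dot\xi)$, which is an orbit of $\Phi$. There are
constants $R$, $C_0$, independent of $\om$, such that for any minimizer on
$[s,t]$ with $t-s\ge1$:
\begin{itemize}
\item[(i)] the lift stays in $K:=\T^N\times\{|p|\le R\}$;
\item[(ii)] for all $h,k\in\R^N$,
\[
A_{s,t}(\xi(s)+h,\xi(t)+k)\le A_{s,t}(\xi(s),\xi(t))-p(s)\cdot h+p(t)\cdot k
+C_0(|h|^2+|k|^2).
\]
\end{itemize}
The same $R$ can be used for all the Hamiltonians $H_i(x,P+p)+V_i(x)$ with
$|P|$ and $\|V_i\|_{C^1}$ below a given bound.
\end{Proposition}

In particular, for $t-s\ge1$, the functions $A_{s,t}$ and $S_{s,t}f$ are
$R$--Lipschitz in each variable and $C_0$--semiconcave, in the terminology of
Appendix \ref{app}.

\subsection{Main results}

\begin{Definition}
Assume that the $H_i$ are smooth. Let $\B$ be the smallest family of
functions which contains the differences $H_i-H_j$ and is stable under the
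Poisson brackets $F\mapsto\{H_k,F\}$, $k=1,\dots,M$. The {\em bracket
condition} holds if
\begin{itemize}
\item for any $z\ne z'$ there is $F\in\B$ with $F(z)\ne F(z')$;
\item for any $z$, the differentials $dF(z)$, $F\in\B$, span the cotangent
space.
\end{itemize}
\end{Definition}

The condition does not involve $\La$, and is not affected by a translation in
$p$. So the next theorem applies to every coupling and every cohomology class
$P$. We write $\osc f=\max f-\min f$.

\begin{Theorem}\label{main}
Assume the bracket condition. There is a constant $\lambda>0$ such that the
following holds for almost every $\om$.
\begin{itemize}
\item[(i)] There is exactly one global minimizer $\xi^*$.
\item[(ii)] Its lift $z^*$ is hyperbolic: the cocycle $D\Phi_{0,t}(z^*(0))$
has $N$ Lyapunov exponents in $[\lambda,+\infty)$ and $N$ in
$(-\infty,-\lambda]$.
\item[(iii)] Equation \eqref{HJ} has a solution $(U_t)_{t\in\R}$ defined for
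all times, unique up to an additive constant. There is $C(\om)<\infty$ with
\[
\osc\big(S_{0,t}f-U_t\big)+\osc\big(S_{-t,0}f-U_0\big)\le C(\om)\,e^{-\lambda t}
\]
for all $t\ge1$ and all $f\in C(\T^N)$.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{mane}
Let $H_1,\dots,H_M$ be smooth Hamiltonians, not necessarily distinct,
satisfying {\bf(H1)}--{\bf(H4)}. Let $2\le r\le\infty$ and $P_0\geq0$. There
is an open and dense set of $(V_1,\dots,V_M)\in C^r(\T^N)^M$ for which the
Hamiltonians
\[
H_i(x,P+p)+V_i(x)
\]
satisfy the conclusions of Theorem \ref{main}, for every $|P|\le P_0$ and
every coupling matrix. Consequently, for a residual set of potentials this is
true for every $P\in\R^N$.
\end{Theorem}

\begin{Remark}
Some assumption is needed in Theorem \ref{main}. If the $H_i$ are invariant
under a nontrivial translation of the torus, then (i) fails. If they do not
depend on $x$, then all the exponents vanish.

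Suppose on the other hand that $H_i=H+V_i$, and that the functions $V_i-V_1$
embed $\T^N$. This is the analogue of the assumption in \cite{IK,KZ,IKZ}. The
bracket condition then holds with one bracket, since $\B$ contains $V_i-V_1$
and $D(V_i-V_1)\cdot D_pH$.
\end{Remark}

\section{Switching times as parameters}\label{times}

\subsection{Separating words}
A {\em word} is a sequence of indices $i_0,\dots,i_k$ together with times
$\bt=(t_1,\dots,t_k)$, where $0=t_0\le t_1\le\dots\le t_k\le t_{k+1}=T$. Let
$z(\cdot)$ be the orbit which starts from $z$ and follows $X_{H_{i_j}}$ on
$[t_j,t_{j+1}]$. We set
\[
\Psi_\bt(z)=z(T),\qquad
J_\bt(z)=\Big(\big(H_{i_j}-H_{i_{j-1}}\big)(z(t_j))\Big)_{j=1,\dots,k}.
\]
Thus $J_\bt$ lists the jumps of the energy.

\begin{Definition}
A word {\em separates} a compact subset of the phase space if $J_\bt$ is
injective on this set, and has injective differential at each of its points.
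\end{Definition}

We recall that an injective immersion of a compact set is bi--Lipschitz, and
remains so, with uniform constants, under perturbations which are $C^1$ small
on a neighborhood of the set.

\begin{Notation}\label{Y}
To treat points and vectors together, let $Y$ be the disjoint union of the
set of pairs $(z,z')$ with $z\ne z'$ and the set of nonzero tangent vectors
$(z,\zeta)$. It is a manifold of dimension $4N$, on which diffeomorphisms of
the phase space act in the natural way. We call $z,z'$, respectively $z$, the
{\em base points} of an element of $Y$. A function $F$ on the phase space
induces a function on $Y$ by
\[
\widehat F(z,z')=F(z)-F(z'),\qquad \widehat F(z,\zeta)=dF(z)\zeta .
\]
The bracket condition says that the $\widehat F$, $F\in\B$, have no common
zero.
\end{Notation}

\begin{Proposition}\label{word}
Under the bracket condition, every compact set $K_1$ is separated by some
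word.
\end{Proposition}

\begin{proof}
Let $K_2$ be a compact neighborhood of $K_1$. Finitely many elements of $\B$
give an immersion of $K_2$. They separate pairs of distinct points close to
the diagonal, and by compactness finitely many further elements separate the
remaining pairs. Let $m\geq1$ bound the number of brackets occurring in these
functions.

Repeat $m$ times the list $1,\dots,M$. For $\bs\in\R^{mM}$, let $\psi_\bs$ be
the composition of the corresponding Hamiltonian flows, with durations given
by the entries of $\bs$. Put $g=(H_2-H_1,\dots,H_M-H_{M-1})$. Every sequence
of at most $m$ indices is a subsequence of our list. So, up to signs, all
iterated brackets of order at most $m$ of the components of $g$ occur among
the partial derivatives $\partial^\beta_\bs(g\circ\psi_\bs)$, $|\beta|\le m$,
at $\bs=0$. These derivatives therefore form an injective immersion of $K_2$
for $\bs=0$, hence for all small $\bs$. In other terms, there is $\delta>0$
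such that
\begin{equation}\label{notflat}
\big(\partial_\bs^\beta\,\widehat g(\psi_\bs y)\big)_{|\beta|\le m}\neq0
\qquad\hbox{if $|\bs|<\delta$ and $y\in Y$ is based in $K_2$.}
\end{equation}

Let $n=4N+1$. We decrease $\delta$ so that any composition of at most $n$
maps $\psi_\bs$ with $|\bs|<\delta$ sends $K_1$ into $K_2$. Consider the set
$Z$ of all $(y,\bs^1,\dots,\bs^n)$, with $y$ based in $K_1$ and
$|\bs^j|<\delta$, such that
\[
\widehat g(\psi_{\bs^j}\circ\dots\circ\psi_{\bs^1}\,y)=0
\qquad\hbox{for $j=1,\dots,n$.}
\]
Fix a point of $Z$. By \eqref{notflat}, some component of the $j$--th
function has a nonzero derivative with respect to $\bs^j$ at this point. Take
one of least order, and drop one differentiation. We obtain a function $h_j$
which vanishes at the point and has nonzero gradient in $\bs^j$. Since $h_j$
does not depend on $\bs^{j+1},\dots,\bs^n$, the differentials of
$h_1,\dots,h_n$ are independent. It follows that $Z$ is contained in a
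countable union of submanifolds of codimension $n>\dim Y$. Its projection on
the variables $(\bs^1,\dots,\bs^n)$ is then a null set.

Choose $(\bs^1,\dots,\bs^n)$, with positive entries and $|\bs^j|<\delta$,
outside this projection. Form the word made of the $n$ corresponding blocks,
each followed by the indices $1,\dots,M$ with zero durations. Its jumps
include the values of $g$ at the end of every block, so it separates $K_1$.
\end{proof}

\subsection{Windows}
From here to the end of Section \ref{estimate} we only use
{\bf(H1)}--{\bf(H5)} and the following consequence of Proposition \ref{word}:
\begin{equation}\label{sep}\tag{S}
\hbox{some word separates the set $K$ of Proposition \ref{basic}.}
\end{equation}
Inserting indices with zero duration preserves this property, since each old
jump is a sum of new ones. By irreducibility we can thus assume that
$i_k=i_0$ and $\La_{i_{j-1}i_j}<0$ for all $j$. After increasing $T$ and
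slightly moving the times, we find $T\ge1$, an open cube $O\subset\R^k$ and
$c_0>0$ such that, for all $\bt\in\overline O$, we have $0<t_1<\dots<t_k<T$,
the word separates $K$, and
\begin{equation}\label{bilip}
|J_\bt(z)-J_\bt(z')|\ge c_0\,d(z,z')\qquad\hbox{for $z,z'\in K$.}
\end{equation}
These objects are now fixed. The letters $c$, $C$ denote positive
deterministic constants, which may change from line to line.

Let $\W$ be the event that $\om$ follows on $[0,T]$ the indices
$i_0,\dots,i_k$, with switching times $\bt\in O$. By the Markov property,
$\Pr(\W)>0$ and
\begin{equation}\label{density}
\begin{array}{c}
\hbox{given $\W$ and the path outside $(0,T)$,}\\
\hbox{the vector $\bt$ has a positive density on $O$.}
\end{array}
\end{equation}

For $\bt=(\bt^1,\dots,\bt^n)\in\overline O{}^{\,n}$, we denote by $A^\bt$ the
minimal action on $[0,nT]$ for the path obtained by placing the $n$ words one
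after the other. If $\xi$ is a minimizer for this path and $z$ is its lift,
we set
\[
J(\xi)=\big(J_{\bt^1}(z(0)),\,J_{\bt^2}(z(T)),\dots,J_{\bt^n}(z((n-1)T))\big).
\]

\begin{Lemma}\label{variation}
There is $C_1$, independent of $n$, with the following property. If
$\bt,\bt'\in\overline O{}^{\,n}$ and $\xi$ is a minimizer for $A^\bt(x,y)$,
then all entries of $J(\xi)$ are bounded in modulus by $C_1$, and
\[
A^{\bt'}(x,y)\le A^\bt(x,y)+J(\xi)\cdot(\bt'-\bt)+C_1|\bt'-\bt|^2 .
\]
In particular $A^\bt$ is Lipschitz continuous in $\bt$.
\end{Lemma}

\begin{proof}
The bound on $J(\xi)$ comes from Proposition \ref{basic}. Cut $[0,nT]$ at the
switching times and at the multiples of $T$. The lengths of the pieces are
bounded from above and away from zero. On a piece with index $i$ and length
$l$, the energy $H_i(z)$ has a constant value $e$. If we reparametrize $\xi$
affinely on the corresponding piece for $\bt'$, of length $l'$, its action
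becomes
\[
\int L_i\Big(\xi,\frac l{l'}\dot\xi\Big)\frac{l'}l\,dr
=\int L_i(\xi,\dot\xi)\,dr-(l'-l)\,e+O(|l'-l|^2).
\]
The remainder is uniform because $\dot\xi$ is bounded. When we sum over the
pieces, the displacement of each switching time is multiplied by the energy
after the switch minus the energy before it.
\end{proof}

\begin{Lemma}\label{submersion}
For any $z\in K$, the map $\bt\mapsto\Psi_\bt(z)$ is a submersion on $O$.
\end{Lemma}

\begin{proof}
Let $J_j$ be the $j$--th component of $J_\bt$. Since the flow is symplectic,
\[
\partial_{t_j}\Psi_\bt(z)
=D\Phi_{t_j,T}\,\big(X_{H_{i_{j-1}}}-X_{H_{i_j}}\big)(z(t_j))
=-D\Psi_\bt(z)\,X_{J_j}(z).
\]
The $dJ_j(z)$ span the cotangent space, so the $X_{J_j}(z)$ span the tangent
space.
\end{proof}

\section{Uniqueness of the global minimizer}\label{unique}

The goal of this section is:

\begin{Theorem}\label{one}
Almost surely there is exactly one global minimizer.
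\end{Theorem}

We first need to know that initial data are forgotten. This is measured by
\[
\rho_{s,t}=\max_{x,x',y,y'}\big(A_{s,t}(x,y')+A_{s,t}(x',y)
-A_{s,t}(x,y)-A_{s,t}(x',y')\big).
\]

\begin{Lemma}\label{rho}\hfill
\begin{itemize}
\item[(i)] $\osc(S_{s,t}f-S_{s,t}g)\le\rho_{s,t}$ for all $f$, $g$.
\item[(ii)] $\rho_{s,t}$ does not increase when $[s,t]$ is enlarged.
\item[(iii)] If any two minimizers on $[s,t]$ are within distance $\eps$ at
some time in $[s+1,t-1]$, then $\rho_{s,t}\le2R\eps$.
\end{itemize}
\end{Lemma}

\begin{proof}
We omit the subscripts. If $x$ is optimal for $Sf(y)$ and $x'$ for $Sg(y')$,
then
\[
Sf(y')-Sf(y)\le A(x,y')-A(x,y),\qquad Sg(y)-Sg(y')\le A(x',y)-A(x',y').
\]
Adding these inequalities gives (i). Next,
\[
\rho=\max_{x,x'}\osc\big(A(x,\cdot)-A(x',\cdot)\big)
=\max_{y,y'}\osc\big(A(\cdot,y)-A(\cdot,y')\big).
\]
The operators $S$ and their time--reversed analogues are monotone and commute
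with constants, so they do not increase the oscillation of a difference. This
gives (ii). For (iii), cut the minimizers from $x$ to $y$ and from $x'$ to
$y'$ at the time in question, exchange their second parts, and use that the
minimal action is $R$--Lipschitz.
\end{proof}

\begin{Proposition}\label{forget}
Almost surely, $\rho_{s,t}\to0$ as $s\to-\infty$ for every $t$, and as
$t\to+\infty$ for every $s$.
\end{Proposition}

\begin{proof}
By Lemma \ref{rho} (ii) and ergodicity, it is enough to find, for each
$\eps>0$, an integer $n$ with $\Pr(\rho_{0,nT}<\eps)>0$. Nonempty open
subsets of $O^n$ correspond to events of positive probability, and $A^\bt$ is
continuous in $\bt$. So we only need one $\bt^*\in O^n$ for which
$\rho_{0,nT}<\eps$.

Let $\bt^0$ be the center of $O^n$ and $r_0$ half the side of $O$. Put
$\kappa=2C_1/r_0$ and $\mu(\bt)=\min_{x,y}A^\bt(x,y)$. We choose
$\bt^*$ minimizing
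\[
\mu(\bt)+\kappa\,|\bt-\bt^0|^2\qquad\hbox{on $\overline O{}^{\,n}$,}
\]
and set $J^*=-2\kappa(\bt^*-\bt^0)$. Let $\xi$ be a minimizer for
$A^{\bt^*}(x,y)$. By Lemma \ref{variation} and the minimality of $\bt^*$,
\begin{equation}\label{prox}
0\le A^{\bt^*}(x,y)-\mu(\bt^*)+(J(\xi)-J^*)\cdot\tau+(C_1+\kappa)|\tau|^2
\end{equation}
whenever $\bt^*+\tau\in\overline O{}^{\,n}$.

First take $(x,y)$ realizing $\mu(\bt^*)$, and let $\tau$ move one coordinate
slightly toward the center. We find that all entries of $J^*$ are bounded by
$C_1$, so those of $\bt^*-\bt^0$ are bounded by $r_0/4$. Now let $(x,y)$ be
arbitrary. The vector
\[
\tau=-\frac{J(\xi)-J^*}{2(C_1+\kappa)}
\]
has entries bounded by $r_0/2$, and can be used in \eqref{prox}. We get
\[
|J(\xi)-J^*|^2\le4(C_1+\kappa)\osc A^{\bt^*}\le C,
\]
with $C$ independent of $n$, since $A^{\bt^*}$ is $R$--Lipschitz in each
variable. By \eqref{bilip}, the lifts of any two minimizers on $[0,nT]$ then
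satisfy
\[
\sum_{j=1}^{n-1}d\big(z(jT),z'(jT)\big)^2\le C .
\]
Lemma \ref{rho} (iii) gives $\rho_{0,nT}\le C/\sqrt{n-1}$, which is less than
$\eps$ for $n$ large.
\end{proof}

From now on we restrict ourselves to the shift--invariant set of full measure
given by Proposition \ref{forget}. By Lemma \ref{rho} (i), the functions
$S_{s,t}f$ converge uniformly modulo constants as $s\to-\infty$. The limit
$U_t$ does not depend on $f$, and the convergence is uniform in $f$. We can
fix the constants so that $U_t=S_{s,t}U_s$ for all $s<t$. By the same lemma,
$U$ is the only solution defined for all times, up to a constant. Reversing
time, we obtain functions $W_t$ with
\[
W_s(x)=\min_y\big(A_{s,t}(x,y)+W_t(y)\big)\qquad\hbox{for $s<t$.}
\]
Both $U_t$ and $W_t$ are $R$--Lipschitz and $C_0$--semiconcave. Modulo
constants, $U_t$ depends only on the path before $t$, $W_t$ only on the path
after $t$, and they agree with $U_0$, $W_0$ computed for $\phi_t\om$.

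For $a<b$, the minimum of
\[
E_{a,b}(x,y)=U_a(x)+A_{a,b}(x,y)+W_b(y)
\]
equals both $\min(U_a+W_a)$ and $\min(U_b+W_b)$. We add a constant to $W$ so
that this common value is $0$, and define the {\em barrier}
\[
Q_t=U_t+W_t\ge0 .
\]
Let $\xi$ be a global minimizer. For $s<a<b<t$, the pair $(\xi(a),\xi(b))$
minimizes $A_{s,a}(\xi(s),x)+A_{a,b}(x,y)+A_{b,t}(y,\xi(t))$. Letting
$s\to-\infty$ and $t\to+\infty$, we obtain
\begin{equation}\label{zero}
E_{a,b}(\xi(a),\xi(b))=0,\qquad\hbox{and so}\qquad Q_a(\xi(a))=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{one}]
The lifts of minimizers on $[-n,n]$ stay in $K$, and any limit of them gives
a global minimizer.

For uniqueness, we condition on $\W$ and on the path outside $(0,T)$. This
determines $U_0$ and $W_T$ up to constants, and we fix representatives. The
function
\[
\nu(\bt)=\min_{x,y}\big(U_0(x)+A^\bt(x,y)+W_T(y)\big)
\]
is Lipschitz on $O$, hence differentiable at almost every $\bt$. Fix such a
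$\bt$. By \eqref{zero}, any global minimizer realizes $\nu(\bt)$. By Lemma
\ref{variation}, its lift then satisfies $J_\bt(z(0))=D\nu(\bt)$. This
determines $z(0)$ by \eqref{bilip}, and with it the whole orbit.

In view of \eqref{density}, uniqueness holds almost surely on $\W$. It is a
shift--invariant event, so it has probability one.
\end{proof}

We denote the global minimizer by $\xi^*$ and its lift by $z^*=(\xi^*,p^*)$.
By uniqueness, $z^*(t)$ is $z^*(0)$ computed for the path $\phi_t\om$.

\section{An estimate for minimizers}\label{estimate}

We now make Proposition \ref{forget} quantitative.

\begin{Theorem}\label{expo}
There is $\lambda>0$ such that, almost surely,
$\rho_{0,t}+\rho_{-t,0}\le C(\om)e^{-\lambda t}$ for all $t\ge1$ and some
$C(\om)<\infty$.
\end{Theorem}

The proof compares the distance of a minimizer from $\xi^*$ with an additive
quantity. For a minimizer $\xi$, with lift $z$, on an interval containing
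$[a,b]$, we set
\begin{align*}
\Delta^-[a,b]&=A_{a,b}(\xi(a),\xi(b))+U_a(\xi(a))-U_b(\xi(b)),\\
\Delta^+[a,b]&=A_{a,b}(\xi(a),\xi(b))+W_b(\xi(b))-W_a(\xi(a)).
\end{align*}
Both are nonnegative and additive over adjacent intervals. We call
$\Delta=\Delta^-+\Delta^+$ the {\em defect} of $\xi$, and we put
$\delta(t)=d(z(t),z^*(t))$.

\begin{Lemma}\label{defect}
Let $b-a\ge1$. For any supergradients $q\in D^+U_a(\xi(a))$ and
$q'\in D^+W_b(\xi(b))$,
\[
c\,\big(|p(a)-q|^2+|p(b)+q'|^2\big)\le\Delta[a,b]
\le C\big(\delta(a)^2+\delta(b)^2\big).
\]
Moreover $Q_a(x)\le C\,d(x,\xi^*(a))^2$ for all $x$.
\end{Lemma}

\begin{proof}
The functions $E_{a,b}$ and $Q_a$ are nonnegative and $2C_0$--semiconcave,
and they vanish at $(\xi^*(a),\xi^*(b))$ and $\xi^*(a)$ by \eqref{zero}. So
they grow at most quadratically from these points. This gives the last
assertion. It also gives the upper bound, because
\[
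\Delta[a,b]=2E_{a,b}(\xi(a),\xi(b))-Q_a(\xi(a))-Q_b(\xi(b)).
\]
For the lower bound, write
$U_b(\xi(b))\le U_a(\xi(a)+h)+A_{a,b}(\xi(a)+h,\xi(b))$. By Proposition
\ref{basic} (ii),
\[
0\le\Delta^-[a,b]+(q-p(a))\cdot h+2C_0|h|^2\qquad\hbox{for all $h$,}
\]
so that $|p(a)-q|^2\le8C_0\,\Delta^-[a,b]$. In the same way
$|p(b)+q'|^2\le8C_0\,\Delta^+[a,b]$.
\end{proof}

The key point is that the upper bound can be reversed on a window. This rests
on the following transversality property. Twice differentiability is meant in
the sense of \eqref{alex}.

\begin{Proposition}\label{transverse}
Almost surely on $\W$, the function $U_0$ is twice differentiable at
$\xi^*(0)$, the function $W_T$ is twice differentiable at $\xi^*(T)$, and
\[
D\Phi_{0,T}(z^*(0))\big(h,\,D^2U_0(\xi^*(0))h\big)
=\big(h',\,-D^2W_T(\xi^*(T))h'\big)
\]
holds only for $h=h'=0$.
\end{Proposition}

\begin{proof}
We condition again on $\W$ and on the path outside $(0,T)$, so that $U_0$ and
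$W_T$ do not depend on $\bt$, up to constants. Let $\Sigma_U$, $\Sigma_W$ be
their contact sets, as in Lemma \ref{contact}. Let $a$, $b$ be Lipschitz maps
from $\T^N$ to $\R^N$ which extend $DU_0|_{\Sigma_U}$ and $-DW_T|_{\Sigma_W}$.
By that lemma there is a null set $\mathcal N\subset\T^N\times\T^N$ such
that, for $(x,y)\in(\Sigma_U\times\Sigma_W)\setminus\mathcal N$, the
following derivatives exist and satisfy
\[
Da(x)=D^2U_0(x),\qquad Db(y)=-D^2W_T(y).
\]
None of these objects depends on $\bt$.

The pair $(x,y)=(\xi^*(0),\xi^*(T))$ minimizes $E_{0,T}$. By Proposition
\ref{basic} (ii), for all $h$,
\begin{align*}
U_0(x+h)&\ge U_0(x)+p^*(0)\cdot h-C_0|h|^2,\\
W_T(y+h)&\ge W_T(y)-p^*(T)\cdot h-C_0|h|^2 .
\end{align*}
Hence $(x,y)\in\Sigma_U\times\Sigma_W$, $z^*(0)=(x,a(x))$, and
\begin{equation}\label{meet}
(x,a(x))\in K,\qquad \Psi_\bt(x,a(x))=(y,b(y)).
\end{equation}

We claim that, for almost every $\bt$, each solution $(x,y)$ of \eqref{meet}
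in $\Sigma_U\times\Sigma_W$ lies outside $\mathcal N$ and is such that
\begin{equation}\label{kernel}
D\Psi_\bt\,(h,Da(x)h)=(h',Db(y)h')
\end{equation}
has only the zero solution. By \eqref{density}, this will finish the proof.

By Lemma \ref{submersion} and the inverse function theorem, $O\times K$ is
covered by countably many open sets of the following kind. The times can be
split as $\bt=(\bt',\bt'')$, with $\bt'\in\R^{2N}$, in such a way that
\begin{equation}\label{theta}
\bt'=\Theta\big(\bt'',z,\Psi_\bt(z)\big)
\end{equation}
on the set, for some $C^1$ map $\Theta$ with open domain. Fix one of these
sets, and fix $\bt''$. The map
\[
\theta(x,y)=\Theta\big(\bt'',(x,a(x)),(y,b(y))\big)
\]
is locally Lipschitz from an open subset of $\T^{2N}$ to $\R^{2N}$. If
\eqref{meet} holds with $(\bt,(x,a(x)))$ in our set, then
$\bt'=\theta(x,y)$. Differentiating \eqref{theta} in $z$, we see that
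\eqref{kernel} implies $D\theta(x,y)(h,h')=0$. So a solution violating the
claim forces
\[
\bt'\in\theta\big(\mathcal N\cup\{\det D\theta=0\}\big).
\]
This is a null set by the area formula. The claim follows from Fubini's
theorem.
\end{proof}

\begin{Lemma}\label{good}
For some integer $\ell\ge1$, the following event $\G$ has positive
probability: every minimizer on $[-\ell,T+\ell]$ satisfies
\begin{equation}\label{reverse}
\delta(0)^2+\delta(T)^2\le\ell\,\Delta[0,T].
\end{equation}
\end{Lemma}

\begin{proof}
It is enough to find an $\ell$ for each $\om$ as in Proposition
\ref{transverse}. In this proof the constants may depend on $\om$. For
$z=(x,p)$ near $z^*(0)$ write $\Phi_{0,T}(z)=(x',p')$, and define, in local
coordinates,
\[
F(z)=\Big(p-p^*(0)-D^2U_0\,(x-\xi^*(0)),\ \
p'-p^*(T)+D^2W_T\,(x'-\xi^*(T))\Big),
\]
where the Hessians are taken at $\xi^*(0)$ and $\xi^*(T)$. The map $F$ is
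$C^1$ and vanishes at $z^*(0)$, where its differential is injective by
Proposition \ref{transverse}. Using \eqref{alex}, we get for all
$q\in D^+U_0(x)$ and $q'\in D^+W_T(x')$
\[
c\,d(z,z^*(0))\le|F(z)|\le|p-q|+|p'+q'|+o\big(d(z,z^*(0))\big).
\]
We combine this with Lemma \ref{defect} and the Lipschitz continuity of
$\Phi_{0,T}$ on $K$. We find $\eta>0$ such that
$\delta(0)^2+\delta(T)^2\le C\Delta[0,T]$ for every minimizer with
$\delta(0)<\eta$.

Finally, if $\ell$ is large, all minimizers on $[-\ell,T+\ell]$ have
$\delta(0)<\eta$. Otherwise a limit of them would be a second global
minimizer.
\end{proof}

We call $[jT,(j+1)T]$, $j\in\Z$, a {\em good window} if $\phi_{jT}\om\in\G$.
The translate of \eqref{reverse} holds on a good window for all minimizers
defined on its $\ell$--neighborhood. By Birkhoff's theorem, good windows have
almost surely density $\Pr(\G)>0$, both in the future and in the past.

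\begin{proof}[Proof of Theorem \ref{expo}]
Suppose that $[s+\ell,t-\ell]$ contains good windows $I_{-m},\dots,I_m$,
listed from left to right. Let $\xi$ be a minimizer on $[s,t]$, and let
$\Delta_j$ be its defect on the convex hull of $I_{-j}\cup I_j$.

For $1\le j\le m$, let $a$ be the right endpoint of $I_{-j}$ and $b$ the left
endpoint of $I_j$. By Lemma \ref{defect}, inequality \eqref{reverse} and
additivity,
\begin{align*}
\Delta_{j-1}\le\Delta[a,b]&\le C\big(\delta(a)^2+\delta(b)^2\big)\\
&\le C\ell\,\big(\Delta(I_{-j})+\Delta(I_j)\big)
\le C\ell\,(\Delta_j-\Delta_{j-1}).
\end{align*}
Hence $\Delta_{j-1}\le\sigma\Delta_j$, where $\sigma=C\ell/(1+C\ell)<1$ is
deterministic. We also have $\Delta_m\le C$, by Lemma \ref{defect} and the
compactness of $K$. So $\Delta(I_0)\le C\sigma^m$.

By \eqref{reverse}, every minimizer on $[s,t]$ is therefore within distance
$C\sigma^{m/2}$ of $\xi^*$ at the left endpoint of $I_0$. Lemma \ref{rho}
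(iii) yields
\[
\rho_{s,t}\le C\sigma^{m/2}.
\]
For the intervals $[0,t]$ and $[-t,0]$ we can almost surely take
$m\ge\Pr(\G)\,t/(3T)$ when $t$ is large. Since $\rho$ is bounded on intervals
of length at least one, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition \eqref{sep} holds by Proposition \ref{word}. Item (i) is Theorem
\ref{one}. Item (iii) follows from Theorem \ref{expo} and Lemma \ref{rho}
(i), since $U_t=S_{0,t}U_0$ and $U_0=S_{-t,0}U_{-t}$.

We turn to (ii). The orbit $z^*$ is stationary and stays in $K$, so
$D\Phi_{0,t}(z^*(0))$ is a linear cocycle with bounded generator over an
ergodic flow. Oseledets' theorem applies, and the exponents are
deterministic. It is then enough to estimate them for almost every
$\om\in\W$.

For $x\in\T^N$, take optimal curves for $U_0(x)=S_{-n,0}U_{-n}(x)$ and pass
to the limit. We obtain a minimizer $\xi$ on $(-\infty,0]$ with $\xi(0)=x$
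and $\Delta^-=0$ on every interval. Proposition \ref{basic} (ii) shows that
\begin{equation}\label{calib}
p(s)\in D^+U_s(\xi(s))\qquad\hbox{for all $s\le0$.}
\end{equation}
For this curve $\Delta[a,b]=Q_b(\xi(b))-Q_a(\xi(a))$, so $Q_s(\xi(s))$ is
nondecreasing in $s$. Let $[a_j,b_j]$, $j\ge1$, be the good windows contained
in $(-\infty,-\ell]$, listed from right to left. By Lemma \ref{defect} and
\eqref{reverse},
\[
Q_{a_j}(\xi(a_j))\le C\,\delta(a_j)^2
\le C\ell\,\big(Q_{b_j}(\xi(b_j))-Q_{a_j}(\xi(a_j))\big).
\]
Thus $Q_{a_j}(\xi(a_j))\le\sigma\,Q_{b_j}(\xi(b_j))$ with a deterministic
$\sigma<1$, and
\begin{equation}\label{back}
\delta(a_j)^2\le\ell\,Q_{b_j}(\xi(b_j))\le\ell\,\sigma^{j-1}Q_0(x)
\le C\sigma^{j}\,d(x,\xi^*(0))^2 .
\end{equation}

Now take $x=\xi^*(0)+\eps h$. By \eqref{calib} and Proposition
\ref{transverse},
\[
z(0)=z^*(0)+\eps\,\big(h,D^2U_0(\xi^*(0))h\big)+o(\eps).
\]
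Dividing \eqref{back} by $\eps^2$ and letting $\eps\to0$ with $j$ fixed, we
get
\[
\big|D\Phi_{0,a_j}(z^*(0))\big(h,D^2U_0(\xi^*(0))h\big)\big|
\le C\sigma^{j/2}|h| .
\]
Since $|a_j|/j\to T/\Pr(\G)$, an $N$--dimensional subspace is contracted
exponentially in the past. So at least $N$ exponents are not smaller than
$\Pr(\G)|\log\sigma|/(2T)$. The exponents of a symplectic cocycle are
symmetric with respect to $0$. This proves (ii), after decreasing $\lambda$
if necessary.
\end{proof}

\section{Generic potentials}\label{generic}

Theorem \ref{mane} will follow from the stability of \eqref{sep} and from:

\begin{Proposition}\label{residual}
Let the $H_i$ be smooth. For $(V_1,\dots,V_M)$ in a residual subset of
$C^\infty(\T^N)^M$, the Hamiltonians $H_i+V_i$ satisfy the bracket condition.
\end{Proposition}

We use Notation \ref{Y}, and regard functions on $\T^N$ as functions on the
phase space. A smooth function of $t$ is called {\em flat} if its Taylor
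series at $0$ vanishes.

\begin{Lemma}\label{observe}
Let $\varphi_t$ be the flow of a smooth Hamiltonian $H$ satisfying
{\bf(H2)}, {\bf(H3)}, and let $G$ be a smooth function on the phase space.
Let $Y_H$ be the open set of those $y\in Y$ having a base point which is not
an equilibrium of $\varphi_t$. For $V$ in a residual subset of
$C^\infty(\T^N)$, there is no $y\in Y_H$ for which
$t\mapsto(\widehat G+\widehat V)(\varphi_ty)$ is flat.
\end{Lemma}

\begin{proof}
Fix $y\in Y_H$. We claim that the linear map sending $V$ to the Taylor series
of $\widehat V(\varphi_ty)$ has infinite rank. It suffices to produce nonzero
series of arbitrarily high order.

Let $z$ be a base point of $y$ which is not an equilibrium. Let $x(t)$ be the
projection of its orbit, in local coordinates with $x(0)=0$. This curve is
not flat: if $\dot x(0)=0$, then $\dot p(0)\ne0$ and
$\ddot x(0)=D^2_{pp}H\,\dot p(0)\ne0$. We take $V(x)=(e\cdot x)^k$ near $0$,
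with $k$ odd and $e\in\R^N$ chosen as follows.
\begin{itemize}
\item Let $y=(z,z')$, where $z'$ projects to a different point. We take $V=0$
near that point, and $e$ such that $e\cdot x(t)$ is not flat. Then
$\widehat V(\varphi_ty)=(e\cdot x(t))^k$.
\item Let $y=(z,z')$, where $z'$ projects to the same point. By {\bf(H2)} the
two initial velocities $v$, $v'$ are different, and we take $e$ with
$e\cdot v\ne e\cdot v'$. The series begins with
$((e\cdot v)^k-(e\cdot v')^k)\,t^k$.
\item Let $y=(z,\zeta)$, and write $D\varphi_t(z)\zeta=(h(t),h'(t))$. Either
$h(0)\ne0$, or $\dot h(0)=D^2_{pp}H\,h'(0)\ne0$. So we can take $e$ such that
neither $e\cdot x(t)$ nor $e\cdot h(t)$ is flat. Then
$\widehat V(\varphi_ty)=k\,(e\cdot x(t))^{k-1}\,e\cdot h(t)$.
\end{itemize}
In each case the series is nonzero and has order at least $k-1$. This proves
the claim.

Let $n=4N+1$. By the claim, we can select potentials $V^1,\dots,V^n$ and $n$
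orders of differentiation such that the corresponding Taylor coefficients of
the $\widehat{V^l}(\varphi_ty')$ form an invertible matrix for $y'=y$. The
matrix stays invertible for $y'$ in a compact neighborhood $Y'\subset Y_H$ of
$y$.

The set of the $V$ for which flatness occurs at some $y'\in Y'$ is closed. It
also has empty interior. Indeed, fix $V$. If flatness occurs at $y'$ for
$V+\sum_la_lV^l$, then $a\in\R^n$ solves an invertible linear system whose
coefficients are smooth in $y'$. So $a$ lies in a smooth image of $Y'$, which
is a null set since $\dim Y<n$. We conclude by covering $Y_H$ with countably
many such neighborhoods.
\end{proof}

\begin{proof}[Proof of Proposition \ref{residual}]
Put $\widetilde H_i=H_i+V_i$ and $G=\widetilde H_2-\widetilde H_1$, and let
$\varphi^i_t$ be the flow of $\widetilde H_i$. For $i=1,2$, let
$\mathcal V_i$ be the set of the $(V_1,\dots,V_M)$ such that
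$\widehat G(\varphi^i_ty)$ is flat for no $y\in Y_{\widetilde H_i}$.

The complement of $\mathcal V_i$ is the projection of a locally closed subset
of $C^\infty(\T^N)^M\times Y$. Since $Y$ is $\sigma$--compact, $\mathcal V_i$
is a $G_\delta$ set. It is dense by Lemma \ref{observe}: for $i=1$ we keep
$V_1$ fixed and vary $V_2$, and conversely for $i=2$.

An equilibrium of $\varphi^i$ projects to a critical point of the smooth
function $\min_pH_i(\cdot,p)+V_i$. Let $\mathcal V_0$ be the set of
potentials for which these two functions, $i=1,2$, have no common critical
point. It is open. It is also dense: make the first function Morse, then
perturb $V_2$ near its finitely many critical points.

Take potentials in $\mathcal V_0\cap\mathcal V_1\cap\mathcal V_2$. Then
$Y=Y_{\widetilde H_1}\cup Y_{\widetilde H_2}$, so for each $y\in Y$ some
derivative of $\widehat G(\varphi^i_ty)$ at $t=0$ is nonzero, with $i=1$ or
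$2$. This derivative equals $\pm\widehat F(y)$, where
$F=\{\widetilde H_i,\{\dots\{\widetilde H_i,G\}\dots\}\}$ belongs to $\B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mane}]
Let $V=(V_1,\dots,V_M)$ be given by Proposition \ref{residual}. Choose $R$ in
Proposition \ref{basic} valid for all $|P|\le P_0$ and all potentials $V'$
with $\|V'-V\|_{C^2}\le1$. By Proposition \ref{word}, some word separates
$\T^N\times\{|p|\le R+P_0\}$ for the Hamiltonians $H_i+V_i$.

On compact sets, the map $J_\bt$ depends continuously in the $C^1$ norm on
$V'\in C^2$. So the same word separates this set for the $H_i+V_i'$, if $V'$
is in a $C^2$ neighborhood of $V$. After a translation in $p$, the
Hamiltonians $H_i(x,P+p)+V'_i(x)$ satisfy \eqref{sep} for all $|P|\le P_0$.
This condition does not involve $\La$, and together with
{\bf(H1)}--{\bf(H5)} it is all that was used to prove the conclusions of
Theorem \ref{main}. The union of these neighborhoods, intersected with
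$C^r(\T^N)^M$, is the required set.
\end{proof}

\section{The pathwise critical value}\label{critical}

In this section we assume the bracket condition. The oscillation of $A_{0,t}$
is bounded for $t\geq1$, so Birkhoff's theorem gives, almost surely,
\[
-\lim_{t\to+\infty}\frac{A_{0,t}}t
=-\E\big[L_{\om(0)}(\xi^*(0),\dot\xi^*(0))\big]=:\overline\gamma .
\]
Let $\overline\gamma(P)$ be this constant for the Hamiltonians $H_i(x,P+p)$.
It is the analogue of Mather's $\alpha$--function, which for a single
Hamiltonian may have corners.

\begin{Corollary}
The function $\overline\gamma$ is convex and of class $C^1$ on $\R^N$.
\end{Corollary}

\begin{proof}
Let $\xi_P$ be the global minimizer for the Lagrangians $L_i-P\cdot v$, and
let $w(P)=\E[\dot\xi_P(0)]$. Using $\xi_P$ as a competitor for $P'$, we find
\[
\overline\gamma(P')\ge\overline\gamma(P)+w(P)\cdot(P'-P).
\]
So $\overline\gamma$ is convex, and $w(P)$ is a subgradient at $P$. If
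$P_n\to P$, the lifts of the $\xi_{P_n}$ are uniformly bounded, and any limit
of them gives a global minimizer for $P$. By uniqueness and dominated
convergence, $w(P_n)\to w(P)$. A convex function with a continuous selection
of subgradients is of class $C^1$.
\end{proof}

We finally return to the weakly coupled system. Its critical value $\gamma$
is the least $\alpha$ for which \eqref{HJa} has a subsolution, and Lipschitz
functions satisfying the inequalities almost everywhere are subsolutions, see
\cite[Section 2]{MSTY}. The curves in \cite{MSTY} run backward in time, so
the system corresponding to \eqref{HJ} is the one whose coupling matrix is
$\La^*_{ij}=\pi_j\La_{ji}/\pi_i$. The next result says that knowing the whole
path in advance strictly lowers the action per unit time.

\begin{Proposition}\label{gap}
The critical value of \eqref{HJa} with coupling matrix $\La^*$ satisfies
$\gamma<\overline\gamma$.
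\end{Proposition}

\begin{proof}
Let $\E_i$ be the expectation given $\om(0)=i$, and set
\[
\overline U_t=U_t-\int_{\T^N}U_t\,dx,\qquad
h(t)=\int_{\T^N}H_{\om(t)}(x,DU_t)\,dx,\qquad v_i=\E_i\overline U_0 .
\]
Since $U_t/t\to-\overline\gamma$, we have $\E\,h(0)=\overline\gamma$. For
almost every $x$, the process $\overline U_t(x)$ is stationary, adapted and
Lipschitz, with derivative $h(t)-H_{\om(t)}(x,DU_t(x))$. We integrate it by
parts on $[0,1]$ against the martingale
$\mathbf 1_{\{\om(t)=i\}}+\int_0^t\La_{\om(s)i}\,ds$, and take expectations.
By stationarity we obtain
\[
\E_i\big[H_i(x,DU_0(x))\big]+(\La^*\mathbf v)_i(x)=\E_i\,h(0).
\]
The image of $\La^*$ is the orthogonal complement of $\pi$. So, after adding
a constant vector to $\mathbf v$, the right--hand sides are all equal to
$\overline\gamma$. The $H_i$ are uniformly convex in $p$ on $K$, hence
\[
H_i(x,Dv_i)+(\La^*\mathbf v)_i\le\overline\gamma
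-c\,\E_i\big|DU_0(x)-Dv_i(x)\big|^2\qquad\hbox{for a.e. $x$.}
\]

It remains to bound the last expectation away from zero, over the points at
which $U_0$ is almost surely differentiable. If this is not possible, we find
such points $x_n\to x$ and a vector $q$ with $DU_0(x_n)\to q$ almost surely
on $\{\om(0)=i\}$. Let $\Gamma_s\subset K$ be the graph of $D^+U_s$, which is
closed and has zero Lebesgue measure in the phase space. Passing to the limit
in \eqref{calib}, we get
\[
\Phi_{0,s}(x,q)\in\Gamma_s\quad\hbox{for all $s\le0$, almost surely on
$\{\om(0)=i\}$.}
\]
Take $s=-T-1$. We condition on the event $\{\om(0)=i,\ \phi_s\om\in\W\}$,
which has positive probability, and on the path outside $(s,-1)$. This fixes
$\Gamma_s$ and the point $z'=\Phi_{0,-1}(x,q)$. By \eqref{density}, we have
$\Psi_\bt^{-1}(z')\in\Gamma_s$ for almost every $\bt\in O$. But by Lemma
\ref{submersion} the map $\bt\mapsto\Psi_\bt^{-1}(z')$ is a submersion
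wherever its value is in $K$, so the preimage of $\Gamma_s$ is a null set.
This is a contradiction.
\end{proof}

\appendix

\section{Minimal actions and semiconcave functions}\label{app}

\begin{proof}[Proof of Proposition \ref{basic}]
On an interval where $\om$ is constant, Tonelli's theory applies, see
\cite{Fa}: minimizers exist, they solve the Euler--Lagrange equation, and the
minimal action is continuous in the endpoints. We obtain minimizers on
$[s,t]$ by optimizing over the positions at the finitely many switching
times. The first variation at these times shows that $p$ is continuous, so
the lift is an orbit of $\Phi$.

Let $I\subset[s,t]$ have length one. Comparison with a segment bounds the
action of $\xi$ on $I$ from above. The $L_i$ are bounded below, so
$\int_I|L_\om(\xi,\dot\xi)|\le C$. By superlinearity there is a time in $I$
at which $|\dot\xi|\le C$, and so $|p|\le C$. By {\bf(H4)},
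\[
\int_I|\dot p|=\int_I|D_xL_\om(\xi,\dot\xi)|\le C .
\]
This gives (i), with constants having the stated uniformity.

For $|h|,|k|\le1$, item (ii) follows by using the curve
\[
r\mapsto\xi(r)+(s+1-r)^+h+(r-t+1)^+k
\]
and expanding the action to second order. The first variation is
$p(t)\cdot k-p(s)\cdot h$, and the remainder is uniform by (i). It follows
that $A_{s,t}$ is $R$--Lipschitz in each variable. Then (ii) holds for all
$h$, $k$, after enlarging $C_0$.
\end{proof}

A continuous function $f$ on a torus is {\em $C_0$--semiconcave} if for each
$x$ there is $q$ with
\[
f(x+h)\le f(x)+q\cdot h+C_0|h|^2\qquad\hbox{for all $h$.}
\]
The set of these $q$ is the superdifferential $D^+f(x)$. The class is stable
under minima and uniform limits. We say that $f$ is {\em twice
differentiable} at $x$ if it is differentiable there and, for some matrix
$D^2f(x)$,
\begin{equation}\label{alex}
\sup_{q\in D^+f(x+h)}\big|q-Df(x)-D^2f(x)h\big|=o(|h|).
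\end{equation}
By Alexandrov's theorem this holds at almost every point, see
\cite[Theorem 14.25]{Vi}.

\begin{Lemma}\label{contact}
Let $f$ be $C_0$--semiconcave on $\T^N$. Let its {\em contact set} $\Sigma$
consist of the points $x$ for which there is $q$ with
$f(x+h)\ge f(x)+q\cdot h-C_0|h|^2$ for all $h$. Then $f$ is differentiable on
$\Sigma$, and $Df|_\Sigma$ has a Lipschitz extension to $\T^N$. Any such
extension $a$ satisfies $Da=D^2f$ almost everywhere in $\Sigma$.
\end{Lemma}

\begin{proof}
At a point $x\in\Sigma$ the two quadratic bounds have the same slope, so
\[
|f(x+h)-f(x)-Df(x)\cdot h|\le C_0|h|^2 .
\]
Let $x,x'\in\Sigma$ and $|h|=|x-x'|$. Expand $f(x'+h)$ around $x'$, and both
$f(x'+h)$ and $f(x')$ around $x$. This gives
$|(Df(x)-Df(x'))\cdot h|\le6C_0|h|^2$. So $Df$ is Lipschitz on $\Sigma$, and
can be extended. The equality $Da=D^2f$ holds at each density point of
$\Sigma$ where $a$ is differentiable and \eqref{alex} is true.
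\end{proof}

\begin{thebibliography}{99}

\bibitem{Ae} D. Aeyels, {\em Generic observability of differentiable
systems}, SIAM J. Control Optim. 19 (1981).

\bibitem{BH} Y. Bakhtin, T. Hurth, {\em Invariant densities for dynamical
systems with random switching}, Nonlinearity 25 (2012).

\bibitem{BK} A. Boritchev, K. Khanin, {\em On the hyperbolicity of minimizers
for 1D random Lagrangian systems}, Nonlinearity 26 (2013).

\bibitem{CFR} G. Contreras, A. Figalli, L. Rifford, {\em Generic
hyperbolicity of Aubry sets on surfaces}, Invent. Math. 200 (2015).

\bibitem{DSZ} A. Davini, A. Siconolfi, M. Zavidovique, {\em Random
Lax--Oleinik semigroups for Hamilton--Jacobi systems}, J. Math. Pures Appl.
120 (2018).

\bibitem{DZ} A. Davini, M. Zavidovique, {\em Aubry sets for weakly coupled
systems of Hamilton--Jacobi equations}, SIAM J. Math. Anal. 46 (2014).

\bibitem{DS} N. Dirr, P. E. Souganidis, {\em Large-time behavior for viscous
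and nonviscous Hamilton--Jacobi equations forced by additive noise}, SIAM J.
Math. Anal. 37 (2005).

\bibitem{EKMS} W. E, K. Khanin, A. Mazel, Ya. Sinai, {\em Invariant measures
for Burgers equation with stochastic forcing}, Ann. of Math. 151 (2000).

\bibitem{Fa} A. Fathi, {\em Weak KAM theorem in Lagrangian dynamics},
preliminary version 10, 2008.

\bibitem{FR} A. Figalli, L. Rifford, {\em Closing Aubry sets I}, Comm. Pure
Appl. Math. 68 (2015).

\bibitem{ISZ} H. Ibrahim, A. Siconolfi, S. Zabad, {\em Cycle characterization
of the Aubry set for weakly coupled Hamilton--Jacobi systems},
arXiv:1604.08012.

\bibitem{IK} R. Iturriaga, K. Khanin, {\em Burgers turbulence and random
Lagrangian systems}, Comm. Math. Phys. 232 (2003).

\bibitem{IKZ} R. Iturriaga, K. Khanin, K. Zhang, {\em Exponential convergence
of solutions for random Hamilton--Jacobi equations}, Stoch. Partial Differ.
Equ. Anal. Comput. 8 (2020).

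\bibitem{ISM} R. Iturriaga, H. S\'anchez-Morgado, {\em Hyperbolicity and
exponential convergence of the Lax--Oleinik semigroup}, J. Differential
Equations 246 (2009).

\bibitem{KZ} K. Khanin, K. Zhang, {\em Hyperbolicity of minimizers and
regularity of viscosity solutions for a random Hamilton--Jacobi equation},
Comm. Math. Phys. 355 (2017).

\bibitem{Ma} R. Ma\~n\'e, {\em Generic properties and problems of minimizing
measures of Lagrangian systems}, Nonlinearity 9 (1996).

\bibitem{MSTY} H. Mitake, A. Siconolfi, H. V. Tran, N. Yamada, {\em A
Lagrangian approach to weakly coupled Hamilton--Jacobi systems}, SIAM J.
Math. Anal. 48 (2016), arXiv:1503.00521.

\bibitem{MT} H. Mitake, H. V. Tran, {\em A dynamical approach to the
large-time behavior of solutions to weakly coupled systems of
Hamilton--Jacobi equations}, J. Math. Pures Appl. 101 (2014).

\bibitem{Ng} V. D. Nguyen, {\em Some results on the large time behavior of
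weakly coupled systems of first-order Hamilton--Jacobi equations},
arXiv:1209.5929.

\bibitem{Ta} F. Takens, {\em Detecting strange attractors in turbulence},
Lecture Notes in Math. 898, Springer, 1981.

\bibitem{Vi} C. Villani, {\em Optimal transport: old and new}, Springer,
2009.

\end{thebibliography}

\end{document}
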